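\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\ep}{\epsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pM}{\partial M}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\tr}{tr}

\title[Boundary rectifiability for Ginzburg-Landau solutions]{Boundary rectifiability for Ginzburg-Landau solutions of bounded index under homogeneous Neumann condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

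\begin{abstract}
Let $M^n$ ($n\ge3$) be a compact manifold with smooth boundary, not assumed convex. We consider complex-valued solutions of $\Delta u+\ep^{-2}(1-|u|^2)u=0$, $\partial_\nu u=0$, with energy $O(|\log\ep|)$ and bounded Morse index. We prove that the $(n-2)$-varifold $V$ on which their energy concentrates has an $(n-3)$-dimensional boundary: its first variation along arbitrary vector fields is normal to $\pM$ and is carried by an $(n-3)$-rectifiable set of finite measure. In particular $V$ has no mass where $\pM$ is strictly convex, which is false without the index bound. A min-max argument produces a non-zero varifold of this kind in every $M$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and statement of main result}
Throughout, $M^n$ ($n\ge3$) is a compact, connected, oriented Riemannian manifold with smooth non-empty boundary. We regard $\pM$ as a subset of $M$ and write $\nu$ for the inward unit normal. We study solutions $u:M\to\CC$ of
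\begin{equation}\label{GL}
-\Delta u=\ep^{-2}(1-|u|^2)u\ \text{ in }M,\qquad \partial_\nu u=0\ \text{ on }\pM,
\end{equation}
that is, critical points of
\[
E_\ep(u)=\int_M e_\ep(u),\qquad e_\ep(u)=\frac{|\nabla u|^2}{2}+\frac{W(u)}{\ep^2},\qquad W(z)=\frac{(1-|z|^2)^2}{4}.
\]

By the work of Bethuel, Brezis and Orlandi \cite{bbo}, solutions with energy $O(|\log\ep|)$ concentrate in the interior on a stationary rectifiable $(n-2)$-varifold. Stern \cite{st1,st2} combined this with a min-max construction to find such a varifold in every closed manifold. Aiming at a free boundary version, Cheng \cite{ch} proved that when $\pM$ is convex, solutions of \eqref{GL} concentrate on a rectifiable varifold $V$ which is stationary for vector fields tangent to $\pM$.

That notion of stationarity does not detect forces exerted by the boundary. Every minimal hypersurface of $\pM$ satisfies it, however curved it may be in $M$. Indeed, in \cite[Section 8]{ch} a sequence of solutions in a solid ellipsoid is shown to concentrate on the equator. So the convergence theorem leaves open whether min-max yields anything that is minimal in $M$. Our main result shows that a bound on the Morse index, which min-max provides, removes the defect in every dimension and for every boundary.

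For $p\in\pM$ and an $(n-2)$-plane $\Pi\subset T_p\pM$ with orthonormal basis $\{e_i\}$, let $h(p,\Pi)=-\sum_i\langle\nabla_{e_i}\nu,e_i\rangle$. We call $\pM$ \emph{strictly $(n-2)$-convex} at $p$ if $h(p,\Pi)>0$ for all $\Pi$. This holds wherever $\pM$ is strictly convex.

\begin{thm}\label{main}
Let $u_k$ solve \eqref{GL} with $\ep=\ep_k\to0$, and suppose
\begin{equation}\label{energy}
E_{\ep_k}(u_k)\le K_0|\log\ep_k|.
\end{equation}
After passing to a subsequence, there are a smooth harmonic $1$-form $\psi$ with $\psi(\nu)=0$, a rectifiable $(n-2)$-varifold $V$ whose support $\Sigma$ has finite $\cH^{n-2}$-measure, and a Radon measure $\sigma_V\ge0$ on $\Sigma\cap\pM$, with the following property.
\begin{enumerate}
\item[(1)] As measures on $M$ and on $\pM$ respectively,
\[
\frac{e_{\ep_k}(u_k)}{|\log\ep_k|}\dvol\to\frac{|\psi|^2}{2}\dvol+\|V\|,\qquad
\frac{e_{\ep_k}(u_k)}{|\log\ep_k|}\cH^{n-1}\to\frac{|\psi|^2}{2}\cH^{n-1}+\sigma_V,
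\]
and for every $C^1$ vector field $X$ on $M$, tangent to $\pM$ or not,
\begin{equation}\label{firstvar}
\delta V(X)=-\int_{\pM}\langle X,\nu\rangle\,d\sigma_V.
\end{equation}
\end{enumerate}
If moreover the Morse index of $u_k$ is at most $I_0$ for all $k$, then the following also hold.
\begin{enumerate}
\item[(2)] $\sigma_V=\vartheta\,\cH^{n-3}\llcorner S$, where $S\subset\pM$ is countably $(n-3)$-rectifiable, $\cH^{n-3}(S)<\infty$, and $C^{-1}\le\vartheta\le C$ with $C=C(M,K_0)$. (When $n=3$ the set $S$ is finite, and we assert the lower bound except at up to $I_0$ points.)
\item[(3)] $h(p,T_p\Sigma)\le0$ for $\|V\|$-a.e.\ $p\in\pM$. Hence $\|V\|$ gives no mass to the set where $\pM$ is strictly $(n-2)$-convex.
\end{enumerate}
\end{thm}

By (2), $\delta V$ is singular with respect to $\|V\|$. Thus, viewed in any extension of $M$, the varifold $V$ has zero generalized mean curvature, including on any part of it that lies in $\pM$, and its generalized boundary has dimension $n-3$.

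\begin{thm}\label{existence}
For every small $\ep$ there is a solution $u_\ep$ of \eqref{GL} with Morse index at most $2$ and $E_\ep(u_\ep)\le C|\log\ep|$, such that every varifold obtained from this family by Theorem \ref{main} is non-zero. Consequently $M$ contains a non-zero rectifiable $(n-2)$-varifold satisfying \eqref{firstvar} and conclusions (2) and (3). If $\pM$ is strictly $(n-2)$-convex, all of its mass lies in the interior.
\end{thm}

\begin{rmk}
We comment on the scope of these statements.
\begin{enumerate}
\item[(1)] Conclusions (2) and (3) both fail for the example in \cite[Section 8]{ch}. So the index hypothesis cannot be dropped, and the indices of those solutions are unbounded.
\item[(2)] If $M$ is a domain in $\RR^n$, then \eqref{firstvar} with $X(x)=x$ shows that $\cH^{n-3}(S)>0$ whenever $V\neq0$.
\item[(3)] We do not prove that $V$ is smooth or integral. Pigati and Stern \cite{ps} showed that integrality fails for general solutions and asked whether an index bound restores it. That question is not treated here.
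\end{enumerate}
\end{rmk}

\begin{rmk}
The following works are the closest to ours, or supply ideas that we use.
\begin{enumerate}
\item[(1)] For convex $\pM$, the convergence in $M$ and the identity \eqref{firstvar} for tangent fields are the main theorem of \cite{ch}; see also Chiron \cite{chiron}. Removing convexity from that statement is not difficult. The substance of Theorem \ref{main} lies in (2).
\item[(2)] For the scalar Allen-Cahn equation, Li, Parise and Sarnataro \cite{lps} showed that limit interfaces of Neumann solutions with bounded index are curvature varifolds with boundary, and that the known boundary-concentrating solutions have unbounded index. In the scalar case stability bounds the curvature of the level sets, through the Sternberg-Zumbrun inequality. We have no such bound for $\CC$-valued solutions, and we use none. For free boundary hypersurfaces in the Almgren-Pitts theory, see Li and Zhou \cite{lz}.
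\item[(3)] De Masi \cite{dm} proved, for rectifiable varifolds with free boundary under suitable assumptions, that the part of the boundary measure with positive and finite density in the expected dimension is rectifiable. In general there is a remainder, and in the ellipsoid example the remainder is all of $\sigma_V$. Our point is that it vanishes.
\item[(4)] Testing stability with derivatives of the solution is classical; see Jimbo and Morita \cite{jm} for \eqref{GL} in convex domains. Extracting estimates from the Cauchy-Schwarz inequality for the second variation at an almost null direction is a device used by Badran, Guaraco and Halavati \cite{bgh} for the abelian Higgs model. Section 5 adapts the $\eta$-ellipticity argument of \cite{bbo}.
\end{enumerate}
\end{rmk}

\subsection{Outline of proof}
The idea is that stability makes the \emph{trace} $w=u|_{\pM}$ an approximate solution of the Ginzburg-Landau equation on $\pM$. Its energy then concentrates in codimension two of $\pM$.

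\vskip2mm\noindent\textbf{Step 1: An almost null direction.} The normal derivative $\partial_tu$, where $t=\dist(\cdot,\pM)$, solves the linearized equation up to curvature terms and vanishes on $\pM$. Its second variation is therefore only $O(|\log\ep|)$. In the Neumann problem we may pair it with variations that do not vanish on $\pM$. This bounds $\partial_t^2u|_{\pM}$, which is exactly the error in the equation for $w$, in the norm dual to the second variation.

\vskip2mm\noindent\textbf{Step 2: Monotonicity and $\eta$-ellipticity for the trace.} The dual norm is superadditive on disjoint sets. This gives a monotonicity formula on $\pM$ whose errors are summable on average, and a clearing-out theorem off a negligible set. It follows that the vortex set of $w$ has bounded potential energy.

\vskip2mm\noindent\textbf{Step 3: The limit on the boundary.} Let $\sigma$ be the limit of the boundary energies and $\Theta$ its $(n-3)$-density. Step 1 makes the divergence of the current $w\times dw$ compact after normalization, and Step 2 controls its curl. Together they give $\sigma_V\le C\Theta\sigma$. Hence $\Theta\ge1/C$ almost everywhere for $\sigma_V$, and Preiss' theorem applies.

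\subsection{Organization of the paper}
Section 2 fixes notation. Section 3 recalls known estimates and carries out Step 1, and Sections 4 and 5 contain Step 2. Conclusion (1) of Theorem \ref{main} is proved in Section 6, and conclusions (2) and (3) in Section 7. Theorem \ref{existence} is proved in Section 8.

\section{Notation and terminology}
\subsection{Basic conventions}
We put $L=|\log\ep|$ and $m=n-3$, so that $\dim\pM=m+2$. All solutions satisfy $E_\ep(u)\le K_0L$. The symbols $C$, $c$ and $\lesssim$ involve constants depending only on $M$ and $K_0$; further dependence is shown by subscripts. We write $E(A)=\int_Ae_\ep(u)$, and we identify a nonnegative function on $\pM$ with the measure it defines.

\subsection{Local coordinates}
Geodesic balls of $M$ are denoted $B^M_r(p)$, and those of $\pM$ by $B_r(x)$. In Fermi coordinates we set $C_r(x)=B_r(x)\times[0,r)$. All radii are smaller than a constant determined by $M$. We fix a smooth vector field $N$ equal to $\nabla t$ in a collar containing these cylinders. We also fix a smooth nonincreasing function $\chi$, equal to $1$ near $0$ and supported in $[0,1)$. Primes denote operators on $\pM$.

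\subsection{The second variation and the trace}
For $\xi,\eta\in H^1(M;\CC)$ let
\[
Q(\xi,\eta)=\int_M\langle\nabla\xi,\nabla\eta\rangle+\ep^{-2}\big((|u|^2-1)\,\xi\cdot\eta+2(u\cdot\xi)(u\cdot\eta)\big),\qquad Q(\xi)=Q(\xi,\xi).
\]
The \emph{Morse index} of $u$ is the largest dimension of a real subspace on which $Q$ is negative definite. We say $u$ is \emph{stable} in a relatively open set $A\subset M$ if $Q(\xi)\ge0$ whenever $\xi$ has compact support in $A$. Such $\xi$ need not vanish on $\pM$.

On $\pM$ we write
\[
w=u|_{\pM},\quad \kappa=1-|w|^2,\quad P=\ep^{-2}W(w),\quad j=iw\cdot dw,\quad \sigma_\ep=\tfrac12|\nabla'w|^2+P.
\]
By the boundary condition, $\sigma_\ep=e_\ep(u)|_{\pM}$ and
\begin{equation}\label{traceeq}
-\Delta'w-\ep^{-2}\kappa w=q,\qquad\text{where }q=\partial_t^2u|_{\pM}.
\end{equation}
Fix a smooth function $\gamma$ with $\gamma(s)=1$ near $0$ and $\gamma(s)=1/s$ for $s\ge1/2$. Put $v=\gamma(|w|)w$ and $J=iv\cdot dv$. For $0<\tau\le1/2$ let $Z_\tau=\ep^{-2}1_{\{|w|\le1-\tau\}}$, so that $Z_\tau\lesssim\tau^{-2}P$.

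\section{Basic properties of solutions}
\subsection{Known estimates}
We take the next lemma from \cite{ch}, where convexity is used only in the derivative estimates of Section 6.1 and their consequences. Part (1) follows from Lemmas 3.1, A.4 and A.5 there, and part (2) is Proposition 6.10. Part (3) is Corollary 5.6 together with its interior version, which goes back to \cite{bbo}.

\begin{lemm}\label{known}
Let $u$ solve \eqref{GL}.
\begin{enumerate}
\item[(1)] $|u|\le1$ and $\|\nabla u\|_\infty\lesssim1+\ep^{-1}\|1-|u|^2\|_\infty^{1/2}$.
\item[(2)] $E(B^M_r(p))\lesssim Lr^{n-2}$ for all $p\in M$ and $r>0$.
\item[(3)] For $\tau\in(0,1/4)$ there is $\eta(\tau)>0$ with the following property. Suppose $p\in\pM$ or $r<\dist(p,\pM)$, that $\ep/r$ is small depending on $\tau$, and that $E(B_r^M(p))\le\eta(\tau)r^{n-2}\log(r/\ep)$. Then $|u|\ge1-\tau$ on $B^M_{r/4}(p)$.
\end{enumerate}
\end{lemm}

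The stress tensor $T_\ep=e_\ep(u)g-du\otimes du$ is divergence free, and $T_\ep(\cdot,\nu)=\sigma_\ep\langle\cdot,\nu\rangle$ on $\pM$. So for every $C^1$ vector field $X$,
\begin{equation}\label{stress}
\int_M\langle T_\ep,\nabla X\rangle=-\int_{\pM}\langle X,\nu\rangle\sigma_\ep.
\end{equation}
Taking for $X$ a cut-off of $N$ at scale $r$ and using Lemma \ref{known}(2), we get
\begin{equation}\label{morrey}
E(C_r(x))\lesssim Lr^{m+1},\qquad \sigma_\ep(B_r(x))\lesssim Lr^m.
\end{equation}
Direct computation and $|\nabla u|\lesssim\ep^{-1}$ give the pointwise relations
\begin{gather}
|\nabla'w|^2=|j|^2+\tfrac14|\nabla'\kappa|^2+\kappa|\nabla'w|^2,\qquad |J-j|\lesssim\kappa|\nabla'w|,\qquad |dJ|\lesssim Z_{1/2},\label{pointwise}\\
\kappa|\nabla'w|^2\le\beta|\nabla'w|^2+C\beta^{-2}P\qquad(0<\beta<1).\label{beta}
\end{gather}
For \eqref{beta}, distinguish the cases $\kappa\le\beta$ and $\kappa>\beta$.

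\subsection{Identities for the second variation}
Let $a,b$ be real functions on $M$. Expanding and integrating by parts with \eqref{GL} gives
\begin{equation}\label{polar}
Q\big((a+ib)u\big)=\int_M|u|^2(|\nabla a|^2+|\nabla b|^2)+4a\langle iu\cdot du,db\rangle+2\ep^{-2}|u|^4a^2.
\end{equation}
For a smooth vector field $X$ let $G_X=\mathcal L_Xg$, and define
\[
R_X(\eta)=\int_MG_X(\nabla u,\nabla\eta)+\langle\nabla\Div X,\nabla u\rangle\cdot\eta.
\]

\begin{lemm}\label{identities}
For $\eta\in H^1(M;\CC)$ and any smooth symmetric $2$-tensor $G$,
\begin{gather}
Q(Xu,\eta)=R_X(\eta)+\int_{\pM}\big(G_X(\nabla u,\nu)-\partial_\nu(Xu)\big)\cdot\eta,\label{QX}\\
\Big|\int_MG(\nabla u,\nabla(Xu))+\frac12\int_{\pM}\langle X,\nu\rangle G(\nabla u,\nabla u)\Big|\lesssim\int_M\big(|G||\nabla X|+|\nabla G||X|\big)|\nabla u|^2.\label{parts}
\end{gather}
\end{lemm}
\begin{proof}
Differentiating \eqref{GL} along $X$ shows that the linearized operator sends $Xu$ to
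\[
X(\Delta u)-\Delta(Xu)=-\Div(G_X\nabla u)+\langle\nabla\Div X,\nabla u\rangle.
\]
Multiplying by $\eta$ and integrating by parts gives \eqref{QX}. Next, $G(\nabla u,\nabla(Xu))$ differs from $\frac12X\big(G(\nabla u,\nabla u)\big)$ by terms bounded by the integrand on the right of \eqref{parts}. One more integration by parts gives \eqref{parts}.
\end{proof}

\subsection{Stability at the boundary}
From here to the end of Section 5 we fix $p\in\pM$ and $r_0>0$, and assume that
\begin{equation}\label{stable}
u\text{ is stable in }C_{5r_0}(p).
\end{equation}
Constants written $C_p$ may depend on $p$ and $r_0$. Choose a cut-off $\varphi_0$ supported in $C_{5r_0}(p)$ and equal to $1$ on $C_{4r_0}(p)$, and let $\zeta=\varphi_0Nu$.

Since $\zeta=0$ on $\pM$, formula \eqref{QX} gives $Q(\zeta)=R_{\varphi_0N}(\zeta)$. Hence $Q(\zeta)\le C_pL$ by \eqref{parts} and \eqref{morrey}. For relatively open $A\subset C_{4r_0}(p)$ define
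\begin{gather*}
\lambda(A)=\sup\{2Q(\zeta,\eta)-Q(\eta):\ \eta\in H^1\text{ has compact support in }A\},\\
\ell(A)=\lambda(A)^{1/2}+E(A)^{1/2}.
\end{gather*}
The function $\lambda$ is nonnegative and monotone. It is superadditive on disjoint sets, because $Q$ is local. Stability gives $Q(\zeta-\eta)\ge0$, that is, $\lambda(A)\le Q(\zeta)$. Therefore
\begin{equation}\label{super}
\sum_i\lambda(A_i)\le\lambda\Big(\bigcup_iA_i\Big)\le C_pL\qquad\text{for disjoint }A_i.
\end{equation}
In the next statement we use the quantity
\[
\cM=|\nabla|u|^2|^2+(1-|u|^2)|\nabla u|^2+\ep^{-2}W(u),\qquad\text{which satisfies }\cM\lesssim e_\ep(u).
\]

\begin{prop}\label{key}
Let $A\subset C_{4r_0}(p)$ be relatively open.
\begin{enumerate}
\item[(1)] If $\eta\in H^1(M;\CC)$ has compact support in $A$, then
\[
\Big|\int_{\pM}q\cdot\eta\Big|\le\lambda(A)^{1/2}Q(\eta)^{1/2}+|R_N(\eta)|.
\]
\item[(2)] If $b\in H^1(M;\RR)$ has compact support in $A$ and trace in $H^1(\pM)$, then
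\[
\Big|\int_{\pM}\langle j,db\rangle\Big|\lesssim\ell(A)\|b\|_{H^1(M)}.
\]
\item[(3)] If $A=C_r(x)$ with $r\ge\ep$, then
\[
\int_{B_{r/2}(x)}\big(|\nabla'\kappa|^2+|w|^2P\big)\lesssim\int_{B_r(x)}\Big(\kappa|\nabla'w|^2+\frac{\ep^2}{r^2}P\Big)+\ell(A)\Big(\int_A\cM\Big)^{1/2}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
(1) In the collar $G_N=2\nabla^2t$, so $G_N(\cdot,\nu)=0$. Since $\zeta=Nu$ on $A$, formula \eqref{QX} reads
\[
Q(\zeta,\eta)=R_N(\eta)-\int_{\pM}q\cdot\eta.
\]
Applying the definition of $\lambda(A)$ to all real multiples of $\eta$ gives $Q(\zeta,\eta)^2\le\lambda(A)Q(\eta)$.

(2) Take $\eta=ibu$. By \eqref{traceeq}, $\int_{\pM}q\cdot\eta=\int_{\pM}\langle j,db\rangle$, and by \eqref{polar}, $Q(\eta)\le\int_M|\nabla b|^2$. Since $G_N$ is symmetric, $G_N(\nabla u,i\nabla u)=0$. Hence $|R_N(\eta)|\lesssim E(A)^{1/2}\|b\|_{H^1}$.

(3) By \eqref{traceeq},
\[
-\Delta'\kappa+2\ep^{-2}|w|^2\kappa=2|\nabla'w|^2-2w\cdot q.
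\]
Let $f$ be a cut-off supported in $B_r(x)$, equal to $1$ on $B_{r/2}(x)$, with $|\nabla'f|\lesssim1/r$. Multiplying by $f^2\kappa$ and integrating yields
\[
\int f^2\big(\tfrac12|\nabla'\kappa|^2+8|w|^2P\big)\le2\int\big(f^2\kappa|\nabla'w|^2+\kappa^2|\nabla'f|^2\big)+2\Big|\int_{\pM}q\cdot\eta\Big|,
\]
where $\eta=f^2\chi(t/r)(1-|u|^2)u$. As $r\ge\ep$, we have $|\nabla\eta|^2+\ep^{-2}|\eta|^2\lesssim\cM$. Thus $Q(\eta)\lesssim\int_A\cM$ and $|R_N(\eta)|\lesssim E(A)^{1/2}(\int_A\cM)^{1/2}$, and we conclude by (1).
\end{proof}

\section{A monotonicity formula on the boundary}
Fix a smooth nonincreasing function $\phi$, equal to $1$ on $[0,1]$ and supported in $[0,2)$. Constants may depend on it. For $x\in B_{3r_0}(p)$ and $r\le r_0/4$, let $\varrho$ be the distance from $x$ in $\pM$ and put
\begin{gather*}
\Phi(x,r)=r^{-m}\int_{\pM}\phi(\varrho/r)\sigma_\ep,\qquad I(x,r)=r^{-m}\sigma_\ep(B_r(x)),\qquad \omega(x,r)=r^{-m}P(B_r(x)),\\
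a(x,r)=r+\big(L^{-1}r^{1-m}\lambda(C_{2r}(x))\big)^{1/2}.
\end{gather*}
The function $a$ is lower semicontinuous. By \eqref{morrey},
\begin{equation}\label{compare}
I(x,r)\le\Phi(x,r)\le2^mI(x,2r)\lesssim L,\qquad \ell(C_{2r}(x))\lesssim L^{1/2}r^{(m-1)/2}a(x,r).
\end{equation}

\begin{prop}\label{mono}
We have $r\partial_r\Phi(x,r)\ge2\omega(x,r)-CLa(x,r)$.
\end{prop}
\begin{proof}
Let $Y=\phi(\varrho/r)\varrho\nabla'\varrho$. By \eqref{traceeq},
\[
\int_{\pM}q\cdot Yw=\int_{\pM}\langle\nabla'Y,dw\otimes dw\rangle-\sigma_\ep\Div'Y.
\]
We have $\nabla'Y=\phi\,(g+O(\varrho^2))+(\varrho/r)\phi'\,d\varrho\otimes d\varrho$ and $|\nabla'w|^2=2\sigma_\ep-2P$. Substituting these gives
\begin{equation}\label{pohozaev}
r^{m+1}\partial_r\Phi=\int_{\pM}\Big(2\phi P-\frac\varrho r\phi'|\partial_\varrho w|^2+q\cdot Yw\Big)+O(Lr^{m+2}).
\end{equation}

Extend $Y$ to $X=\chi(t/r)Y$ in Fermi coordinates. Then $X$ is supported in $C_{2r}(x)$, and $|\nabla^iX|\lesssim r^{1-i}$ for $i\le2$. Near $\pM$ it is orthogonal to $\partial_t$ and commutes with $\partial_t$. Hence $\langle X,\nu\rangle$, $\partial_\nu(Xu)$ and $G_X(\cdot,\nu)$ all vanish on $\pM$, and Lemma \ref{identities} gives
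\[
Q(Xu)+|R_N(Xu)|\lesssim E(C_{2r}(x))\lesssim Lr^{m+1}.
\]
Proposition \ref{key}(1) now yields $|\int q\cdot Yw|\lesssim Lr^ma(x,r)$. Since $\phi'\le0$, the claim follows from \eqref{pohozaev}.
\end{proof}

Let $U(y,R)=\int_0^R\omega(y,s)\,ds/s$. Since $P\lesssim\ep^{-2}$, the range $s\le\ep$ contributes at most $C$. So for $R\ge\ep$, Proposition \ref{mono} gives
\begin{equation}\label{potential}
U(y,R)\lesssim1+\Phi(y,R)+L\int_\ep^Ra(y,s)\frac{ds}s.
\end{equation}
The error $a$ need not be small at a given point. The next lemma shows that it gains a factor $s^{1/2}$ on average.

\begin{lemm}\label{average}
Let $s\le r_0/4$, and let $D\subset B_{3r_0}(p)$ be a Borel set. Let $A\subset C_{4r_0}(p)$ be relatively open and contain $C_{3s}(y)$ for all $y\in D$. If a measure $\mathfrak m$ satisfies $\mathfrak m(D\cap B_s(y))\le\Lambda s^m$ for all $y\in D$, then
\[
\int_Da(y,s)\,d\mathfrak m(y)\lesssim s\,\mathfrak m(D)+\big(\mathfrak m(D)\,\Lambda\,s\,\lambda(A)/L\big)^{1/2}.
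\]
\end{lemm}
\begin{proof}
Take a maximal $s$-separated set $\{y_i\}\subset D$. The balls $B_s(y_i)$ cover $D$, and $C_{2s}(y)\subset C_{3s}(y_i)$ for $y\in B_s(y_i)$. The cylinders $C_{3s}(y_i)$ can be sorted into a bounded number of disjoint families. By \eqref{super},
\[
\int_D\lambda(C_{2s}(y))\,d\mathfrak m\lesssim\Lambda s^m\lambda(A).
\]
The lemma follows from the Cauchy-Schwarz inequality.
\end{proof}

\section{The $\eta$-ellipticity theorem for the trace}
\subsection{Energy decay estimate}
\begin{prop}\label{decay}
Let $x\in B_{2r_0}(p)$, $\ep\le r\le r_0/20$ and $\delta,\beta\in(0,1/2)$, and write $a=a(x,r)$. Then
\begin{align*}
I(x,\delta r)\lesssim{}&(\delta^2+\beta\delta^{-m})I(x,r)\\
&+\delta^{-m}\Big(\beta^{-2}\omega(x,r)+r^{-m}\int_{B_r(x)}U(\cdot,4r)P+L(a+a^2)\Big).
\end{align*}
\end{prop}
\begin{proof}
Write $B_r=B_r(x)$, and let $\|\cdot\|_{-1}$ be the norm dual to $\|\nabla'\cdot\|_{L^2}$ on $H^1_0(B_r)$. We first note that
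\begin{equation}\label{divcurl}
\int_{B_{\delta r}}|J|^2\lesssim\delta^{m+2}\int_{B_r}|J|^2+\|dJ\|_{-1}^2+\|d^*J\|_{-1}^2.
\end{equation}
Indeed, let $\mathcal D=d+d^*$. On the small ball $B_r$ we have $\|\nabla'\xi\|_2\lesssim\|\mathcal D\xi\|_2$ for forms $\xi\in H^1_0$, so we can solve $\mathcal D^2\xi=\mathcal DJ$ in $H^1_0$. The solution satisfies $\|\mathcal D\xi\|_2\lesssim\|\mathcal DJ\|_{-1}$ and $\|\mathcal D\xi\|_2\le\|J\|_2$. The form $J-\mathcal D\xi$ is annihilated by $\mathcal D$, so on $B_{r/2}$ its square is bounded by $Cr^{-m-2}\int_{B_r}|J|^2$. This proves \eqref{divcurl}.

The Dirichlet Green function of $B_r$ is at most $C\int_{\dist(y,z)}^{4r}s^{-m-1}ds$, also when $m=0$. Since $|dJ|\lesssim P$, Kato's inequality and Fubini's theorem give
\[
\|dJ\|_{-1}^2\lesssim\|P\|_{-1}^2\lesssim\int_{B_r}U(\cdot,4r)P.
\]

For $b\in C_c^\infty(B_r)$, the extension $b\chi(t/r)$ has squared $H^1(M)$-norm at most $Cr\|\nabla'b\|_2^2$. Proposition \ref{key}(2), \eqref{compare} and \eqref{pointwise} therefore give
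\[
\|d^*J\|_{-1}^2\lesssim Lr^ma^2+\int_{B_r}\kappa|\nabla'w|^2.
\]
Finally, Proposition \ref{key}(3), \eqref{morrey} and \eqref{compare} give
\[
\int_{B_{r/2}}|\nabla'\kappa|^2\lesssim\int_{B_r}\big(\kappa|\nabla'w|^2+P\big)+Lr^ma.
\]
Insert these three bounds and \eqref{divcurl} in the first identity of \eqref{pointwise}, use \eqref{beta}, and divide by $(\delta r)^m$.
\end{proof}

\subsection{Clearing out at good points}
\begin{defi}
A point $x\in B_{2r_0}(p)$ is \emph{good} if $\lambda(C_s(x))\le s^{m-1/2}$ for all $s\in[\ep,\ep^{1/2}]$.
\end{defi}

\begin{thm}\label{eta}
For $\tau\in(0,1/2]$ there is $c_\tau>0$, independent of $p$ and $r_0$, such that the following holds when $\ep$ is small depending on $\tau$ and $r_0$. If $x$ is good and $|w(x)|\le1-\tau$, then
\[
I(x,r)\ge c_\tau L\qquad\text{for }2\ep^{3/4}\le r\le\ep^{1/2}/2.
\]
\end{thm}
\begin{proof}
We omit $x$ from the notation. For $\ep\le s\le\ep^{1/2}/2$ we have $a(s)\lesssim s^{1/4}$. Hence Proposition \ref{mono} gives
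\begin{equation}\label{goodmono}
\Phi(s_2)-\Phi(s_1)\ge2\int_{s_1}^{s_2}\omega(s)\frac{ds}s-\ep^{1/9}\qquad(\ep\le s_1\le s_2\le\ep^{1/2}/2).
\end{equation}
The gradient bound shows that $|w|\le1-\tau/2$ on $B_{c\tau\ep}(x)$, so $\Phi(\ep)\ge c_\tau$. By \eqref{goodmono}, $\Phi\ge c_\tau/2$ on the whole range.

Let $R\le\ep^{1/2}/2$ and $r=R/20\ge\ep$. For $s\le4r$, apply Lemma \ref{average} with $\mathfrak m=P$, $D=B_r(x)$, $\Lambda=CL$ and $A=C_{13r}(x)$. Because $x$ is good,
\[
\int_{B_r(x)}a(\cdot,s)P\lesssim Lr^ms+L^{1/2}r^{m-1/4}s^{1/2}.
\]
Also $\Phi(y,4r)\lesssim\Phi(R)$ for $y\in B_r(x)$. Thus \eqref{potential} gives
\[
r^{-m}\int_{B_r(x)}U(\cdot,4r)P\lesssim\omega(r)(1+\Phi(R))+\ep^{1/9}.
\]
Insert this in Proposition \ref{decay}. Fix first $\delta$ and then $\beta$ small, depending only on $M$ and $K_0$, and put $\delta_1=\delta/40$. By \eqref{compare} we obtain
\begin{equation}\label{halving}
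\Phi(\delta_1R)\le\tfrac12\Phi(R)+C\omega(r)(1+\Phi(R))+C\ep^{1/9}.
\end{equation}

Now suppose $\delta_1R\ge\ep$, and let $\mathsf d=\Phi(R)-\Phi(\delta_1R)$. By \eqref{goodmono},
\[
\omega(r)\lesssim\int_{R/2}^R\omega(s)\frac{ds}s\le\mathsf d+\ep^{1/9}.
\]
Since $\Phi(R)\lesssim L$, inequality \eqref{halving} becomes
\[
\tfrac12\Phi(R)\le\mathsf d\,\big(1+C(1+\Phi(R))\big)+CL\ep^{1/9}.
\]
As $\Phi(R)\ge c_\tau/2$, it follows that $\mathsf d$ is bounded below by a positive constant depending only on $\tau$, $M$ and $K_0$. If $s\in[\ep^{3/4},\ep^{1/2}/2]$, this applies at the scales $R=s,\delta_1s,\delta_1^2s,\dots$, at least $cL$ times. Summing gives $\Phi(s)\ge c_\tau L$ with a smaller $c_\tau$, and we conclude by \eqref{compare}.
\end{proof}

\subsection{A bound for the vortex set}
\begin{coro}\label{vortex}
Let $D\subset B_{2r_0}(p)$ be a Borel set and $D^+$ its $\ep^{1/2}$-neighborhood in $\pM$. For $\ep$ small as above,
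\[
Z_\tau(D)\le C_\tau L^{-1}\sigma_\ep(D^+)+C_{\tau,p}L^2\ep^{1/4}.
\]
\end{coro}
\begin{proof}
Let $x\in D$ be good, with $|w(x)|\le1-\tau$. By \eqref{goodmono} and $\Phi\lesssim L$, there is $r_x\in[2\ep^{3/4},\ep^{1/2}/10]$ with $\omega(x,5r_x)\le C$. By Theorem \ref{eta},
\[
P(B_{5r_x}(x))\lesssim r_x^m\le C_\tau L^{-1}\sigma_\ep(B_{r_x}(x)).
\]
Vitali's covering lemma shows that these points contribute at most the first term.

If $x$ is not good, there is $s_x\in[\ep,\ep^{1/2}]$ with $s_x^{m-1/2}<\lambda(C_{s_x}(x))$. Select disjoint balls $B_{s_i}(x_i)$ of this kind whose fivefold enlargements cover all such points. The corresponding cylinders are disjoint. By \eqref{morrey} and \eqref{super}, the $P$-measure of the enlarged balls is at most
\[
CL\sum_is_i^m\le CL\ep^{1/4}\sum_i\lambda(C_{s_i}(x_i))\le C_pL^2\ep^{1/4}.\qedhere
\]
\end{proof}

\section{Convergence of Ginzburg-Landau solutions I: The varifold}
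This section does not use stability. We follow the scheme of \cite{bbo,ch}, with an integral estimate in place of the pointwise ones that need convexity. A subscript $k$ refers to $u_k$.

By \eqref{energy} and \eqref{morrey}, along a subsequence
\[
L_k^{-1}e_{\ep_k}(u_k)\to\mu,\qquad L_k^{-1}T_{\ep_k}\to T,\qquad L_k^{-1}\sigma_{\ep_k}\to\sigma
\]
as measures, and $L_k^{-1/2}iu_k\cdot du_k\rightharpoonup\psi$ in $L^2(M)$.

\begin{prop}\label{structure}
Conclusion (1) of Theorem \ref{main} holds, with $\sigma_V=\sigma\llcorner\Sigma$, and
\begin{equation}\label{bulk}
\int_M\cM_k=o(L_k).
\end{equation}
If $V=0$, then $|u_k|\to1$ uniformly on $M$.
\end{prop}
\begin{proof}
Fix a small $\tau_0=\tau_0(n)$ and let
\[
\Sigma=\{p\in M:\ \liminf_{r\to0}r^{2-n}\mu(B^M_r(p))\ge2^{-n}\eta(\tau_0)\}.
\]
A covering argument gives $\cH^{n-2}(\Sigma)<\infty$.

Near a point $p\notin\Sigma$, Lemma \ref{known}(3) lets us write $u_k=\rho_ke^{i\theta_k}$ with $\rho_k\ge1-\tau_0$. Then $\Div(\rho_k^2\nabla\theta_k)=0$ and $\partial_\nu\theta_k=0$. If $\tau_0$ is small, Meyers' estimate \cite{meyers}, applied after reflection when $p\in\pM$, gives $\|\nabla\theta_k\|_{L^4}\le C_pL_k^{1/2}$ on a smaller ball. Testing the equation for $\rho_k$ with $f^2(1-\rho_k)$, where $f$ is a cut-off, we find
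\[
\int f^2\big(|\nabla\rho_k|^2+\ep_k^{-2}(1-\rho_k)^2\big)\le C_f\|1-\rho_k\|_2\big(\|\nabla\theta_k\|_4^2+\|\nabla\rho_k\|_2\big)\le C_{f,p}\,\ep_kL_k^{3/2}\to0.
\]
Normalize $\theta_k$ to have mean zero. Then $L_k^{-1/2}\theta_k$ converges weakly to a harmonic function $\theta$ with $\partial_\nu\theta=0$ and $d\theta=\psi$. Testing the equation for $\theta_k$ with $f^2(L_k^{-1/2}\theta_k-\theta)$ shows that the convergence is strong in $H^1_{\rm loc}$. Thus near $p$,
\[
\mu=\tfrac12|\psi|^2\dvol,\qquad T=T_\psi:=\big(\tfrac12|\psi|^2g-\psi\otimes\psi\big)\dvol.
\]
In particular $\Sigma$ is closed.

By \eqref{GL}, $\int_M\langle\psi,df\rangle=0$ for all $f\in H^1(M)$. Also $d\psi=0$ off $\Sigma$. Since $\psi\in L^2$ and $\Sigma$ has zero $2$-capacity \cite[Section 4.7]{eg}, we have $d\psi=0$ in the whole interior. So $\psi$ is locally the differential of a harmonic function with Neumann condition. It is therefore smooth on $M$, with $\psi(\nu)=0$, and $T_\psi$ satisfies \eqref{stress} with $\frac12|\psi|^2$ in place of $\sigma_\ep$.

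Write $T\llcorner\Sigma=\mathsf A\,\mu\llcorner\Sigma$ and $\sigma_V=\sigma-\frac12|\psi|^2\cH^{n-1}$. Subtracting the two identities gives
\begin{equation}\label{genvar}
\int_\Sigma\langle\mathsf A,\nabla X\rangle\,d\mu=-\int_{\pM}\langle X,\nu\rangle\,d\sigma_V.
\end{equation}
This shows that $\sigma_V$ is supported in the $\cH^{n-1}$-null set $\Sigma\cap\pM$. Hence $\sigma_V=\sigma\llcorner\Sigma\ge0$.

We have $-e_\ep g\le T_\ep\le e_\ep g$ and $\tr T_\ep=(n-2)e_\ep+2\ep^{-2}W(u)$. So the eigenvalues of $\mathsf A$ lie in $[-1,1]$, and $\tr\mathsf A\ge n-2$. Embed $M$ isometrically in a Euclidean space. By \eqref{genvar}, the divergence of $\mathsf A\,\mu\llcorner\Sigma$ is then a finite measure, and $\mu\llcorner\Sigma$ has positive $(n-2)$-density on $\Sigma$. Under these conditions the theorem of Ambrosio and Soner \cite[Theorem 3.8]{as} states that $\mu\llcorner\Sigma$ is the weight of a rectifiable $(n-2)$-varifold $V$, and that $\mathsf A$ is almost everywhere the projection onto its tangent plane. This proves conclusion (1).

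It follows that $\tr T=(n-2)\mu$, so $\int_M\ep_k^{-2}W(u_k)=o(L_k)$. The analogue of \eqref{beta} on $M$ gives $\int_M(1-|u_k|^2)|\nabla u_k|^2=o(L_k)$. Testing \eqref{GL} with $(1-|u|^2)u$ gives $\int|\nabla|u|^2|^2\le2\int(1-|u|^2)|\nabla u|^2$. This proves \eqref{bulk}.

If $V=0$, then $\mu$ has a bounded density with respect to volume. So Lemma \ref{known}(3) applies near every point, for every $\tau$.
\end{proof}

\section{Convergence of Ginzburg-Landau solutions II: The boundary measure}
Assume now that the indices are at most $I_0$. Fix a countable base of the topology of $M$. Pass to a subsequence such that, on each basic set, $u_k$ is either stable for all large $k$ or unstable for all large $k$. Let $F$ be the set of points all of whose basic neighborhoods are of the second kind. Negative directions with disjoint supports are $Q$-orthogonal, so $F$ has at most $I_0$ points.

Fix $p\in\pM\setminus F$ and $r_0$ such that \eqref{stable} holds for all large $k$, and write $B=B_{r_0}(p)$. By \eqref{morrey}, $\sigma(B_r(y))\lesssim r^m$ for all $y$ and $r$. The functions $L_k^{-1}\Phi_k(y,r)$ converge, uniformly in $y$, to
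\[
\Phi_\infty(y,r)=r^{-m}\int\phi(\varrho/r)\,d\sigma,
\]
and their derivatives in $r$ converge as well.

\begin{lemm}\label{density}
For $\sigma$-a.e.\ $y\in B$, the limit $\Theta(y)=\lim_{r\to0}r^{-m}\sigma(B_r(y))$ exists.
\end{lemm}
\begin{proof}
By Proposition \ref{mono}, \eqref{super} and Lemma \ref{average} with $\mathfrak m=\sigma$,
\[
\int_B\int_0^{r_0/4}\big(L_k^{-1}\partial_s\Phi_k(y,s)\big)_-\,ds\,d\sigma(y)\le C_p\int_0^{r_0/4}s^{1/2}\frac{ds}s.
\]
By Fatou's lemma, $\Phi_\infty(y,\cdot)$ has finite negative variation for $\sigma$-a.e.\ $y$. Being bounded, it has a limit at $0$.

Apply this to a sequence of functions $\phi$ supported in $[0,1+1/i]$, $i\ge2$. Comparing $\phi$ with the characteristic functions of $[0,1]$ and $[0,1+1/i]$ shows that
\[
\limsup_{r\to0}r^{-m}\sigma(B_r(y))\le(1+1/i)^m\liminf_{r\to0}r^{-m}\sigma(B_r(y))
\]
for every $i$.
\end{proof}

\begin{prop}\label{defect}
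On $B$ we have $\sigma_V\le C\Theta\,\sigma$, where $C$ depends only on $M$ and $K_0$.
\end{prop}
\begin{proof}
Let $\alpha_k=L_k^{-1/2}J_k$. Along a subsequence, $\alpha_k\rightharpoonup\alpha$ in $L^2(\pM)$. Fix $f\in C_c^\infty(B)$ with $f\ge0$.

\vskip1mm\noindent\textbf{Step 1: The modulus carries no energy.} We have $\kappa|\nabla'w|^2\le2\tau|\nabla'w|^2+CZ_\tau$. By Corollary \ref{vortex}, $Z_\tau(B_{2r_0}(p))\le C_\tau$ for large $k$. Since $\tau$ is arbitrary,
\[
\int_{B_{2r_0}(p)}\kappa_k|\nabla'w_k|^2=o(L_k).
\]
Proposition \ref{key}(3) with $r=2r_0$, together with \eqref{super} and \eqref{bulk}, then gives $\int_B(|\nabla'\kappa_k|^2+|w_k|^2P_k)=o(L_k)$. As $P\lesssim|w|^2P+Z_{1/2}$, also $P_k(B)=o(L_k)$.

By \eqref{pointwise}, $\alpha_k-L_k^{-1/2}j_k\to0$ in $L^2(B)$, and $\frac12|\alpha_k|^2\to\sigma$ on $B$. The limit of $\frac12|\alpha_k-\alpha|^2$ is the nonnegative measure $\sigma-\frac12|\alpha|^2\cH^{n-1}$, whose singular part is $\sigma_V$. Hence
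\begin{equation}\label{defect1}
2\int f^2\,d\sigma_V\le\lim_{k\to\infty}\|f(\alpha_k-\alpha)\|_{L^2}^2.
\end{equation}

\vskip1mm\noindent\textbf{Step 2: The divergence is compact.} For smooth $b$ on $\pM$, the function $fb$ has an extension supported in $C_{2r_0}(p)$ whose $H^1(M)$-norm is at most $C_{f,p}\|b\|_{H^{1/2}(\pM)}$. By Proposition \ref{key}(2) and \eqref{super}, the sequence $L_k^{-1/2}f\,d^*j_k$ is bounded in $H^{-1/2}(\pM)$, hence precompact in $H^{-1}(\pM)$. With Step 1 this gives
\[
f\,d^*(\alpha_k-\alpha)\to0\quad\text{in }H^{-1}.
\]

Write $Z_k$ for the function $Z_{1/2}$ associated with $u_k$. Since $|d\alpha_k|\lesssim L_k^{-1/2}Z_k$ and $Z_k(B)\le C$, we have $d\alpha=0$ on $B$. On the closed manifold $\pM$, every $1$-form $\xi$ satisfies
\[
\|\xi\|_{L^2}\lesssim\|d\xi\|_{H^{-1}}+\|d^*\xi\|_{H^{-1}}+\|\xi\|_{H^{-1}}.
\]
Apply this to $\xi=f(\alpha_k-\alpha)$. The last term, and the terms in which $f$ is differentiated, tend to zero by Rellich's theorem. So \eqref{defect1} yields
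\begin{equation}\label{defect2}
\int f^2\,d\sigma_V\lesssim\limsup_{k\to\infty}L_k^{-1}\|fZ_k\|_{H^{-1}}^2.
\end{equation}

\vskip1mm\noindent\textbf{Step 3: The curl is controlled by the density.} Fix $R\le r_0/4$. The kernel of $(1-\Delta')^{-1}$ is at most $C\int_{\min\{\dist(y,z),R\}}^Rs^{-m-1}ds+C_R$. Using $2f(y)f(z)\le f(y)^2+f(z)^2$, the bound $Z_k\lesssim P_k$, and \eqref{potential}, we get
\begin{equation}\label{defect3}
L_k^{-1}\|fZ_k\|_{H^{-1}}^2\lesssim\int f^2\,\frac{\Phi_k(\cdot,R)}{L_k}\,Z_k+\int_{\ep_k}^R\Big(\int f^2a_k(\cdot,s)Z_k\Big)\frac{ds}s+\frac{C_{R,f}}{L_k}.
\end{equation}
By Corollary \ref{vortex}, every weak limit of $Z_k$ on $B$ is at most $C\sigma$. So the upper limit of the first term is at most $C\int f^2\Phi_\infty(\cdot,R)\,d\sigma$.

For the second term we use Lemma \ref{average} with $\mathfrak m=Z_k$ and $D=B$.
\begin{itemize}
\item If $s\le L_k^{-2}$, then \eqref{morrey} allows $\Lambda=CL_k$. These scales contribute at most $C_{f,p}L_k^{-1/2}$.
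\item If $s\ge L_k^{-2}$, then Corollary \ref{vortex} and \eqref{morrey} allow $\Lambda=C$ for large $k$. These scales contribute at most $C_{f,p}R^{1/2}$.
\end{itemize}
Combining this with \eqref{defect2} and \eqref{defect3},
\[
\int f^2\,d\sigma_V\le C\int f^2\Phi_\infty(\cdot,R)\,d\sigma+C_{f,p}R^{1/2}.
\]
The functions $\Phi_\infty(\cdot,R)$ are uniformly bounded, and their upper limit as $R\to0$ is at most $2^m\Theta$. Letting $R\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The difference $\sigma-\sigma_V$ has a smooth density on $\pM$, so $\Theta$ is also the $m$-density of $\sigma_V$. Since $\sigma_V=\sigma\llcorner\Sigma$, Lemma \ref{density} and Proposition \ref{defect} show that
\[
C^{-1}\le\Theta\le C\qquad\sigma_V\text{-a.e.\ on }\pM\setminus F.
\]
If $m\ge1$, then $\sigma(F)=0$, because $\sigma(B_r)\lesssim r^m$. Preiss' theorem \cite{preiss} states that a Radon measure whose $m$-density exists and is positive and finite almost everywhere is $m$-rectifiable. We apply it after an isometric embedding, which does not change densities. This gives $\sigma_V=\vartheta\cH^m\llcorner S$, with $\vartheta$ a dimensional multiple of $\Theta$. The lower bound gives $\cH^m(S)<\infty$.

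If $m=0$, the lower bound says that outside $F$ the measure $\sigma_V$ consists of atoms of mass at least $C^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $f\ge0$ be smooth on $M$, and let $\nabla^\Sigma$ denote the gradient along $\Sigma$. Take $X=f\chi(t/s)\nabla t$ in \eqref{firstvar}. The term containing $\chi'$ has a sign, and dropping it gives
\[
\int f\,d\sigma_V\ge-\int\chi(t/s)\big(f\tr_{T\Sigma}\nabla^2t+\langle\nabla^\Sigma f,\nabla^\Sigma t\rangle\big)\,d\|V\|.
\]
At $\|V\|$-a.e.\ point of $\pM$ we have $T_p\Sigma\subset T_p\pM$, so $\nabla^\Sigma t=0$ there. Letting $s\to0$, we obtain
\[
\sigma_V\ge h(\cdot,T\Sigma)\,\|V\|\llcorner\pM.
\]
By (2), $\sigma_V$ is carried by the set $S$, and $\|V\|(S)=0$. Hence $h\le0$ at $\|V\|$-a.e.\ point of $\pM$.
\end{proof}

\section{Min-max solutions}
We now prove Theorem \ref{existence}, using Stern's two-parameter construction \cite{st1} in its homological form.

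Replace $W$ by a smooth radial function which agrees with it on $\{|z|\le2\}$, has positive radial derivative for $|z|>1$, grows quadratically, and has bounded Hessian. The resulting functional $\tilde E_\ep$ is $C^2$ on $H=H^1(M;\CC)$, satisfies the Palais-Smale condition, and has Fredholm Hessian. By the maximum principle its critical points satisfy $|u|\le1$. So they solve \eqref{GL}, and their second variation is $Q$.

Let $\mathbb S\subset H$ be the circle of constants of modulus one, and let $\mathfrak g$ generate $H_2(H,\mathbb S)\cong H_1(\mathbb S)$. Let $\mathcal F$ be the family of compact sets $K\supset\mathbb S$ such that $\mathfrak g$ lies in the image of $H_2(K,\mathbb S)$, and put
\[
c_\ep=\inf_{K\in\mathcal F}\max_K\tilde E_\ep.
\]
Every $K\in\mathcal F$ contains a map with mean zero. Otherwise the mean would send $\mathfrak g$ through $H_2(\CC\setminus\{0\},S^1)=0$, whereas it sends $\mathfrak g$ to a generator of $H_2(\CC,S^1)$. By the Poincar\'e inequality, $c_\ep>0=\max_{\mathbb S}\tilde E_\ep$.

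On a closed manifold, Stern \cite[Section 4]{st1} constructs a continuous disk of maps into the closed unit disk of $\CC$, with boundary $\mathbb S$ and with energies at most $C|\log\ep|$. Restricting such a family from a closed manifold containing $M$, we get $c_\ep\le C|\log\ep|$.

For a homological family of dimension $2$ under these hypotheses, there is a critical point $u_\ep$ at level $c_\ep$ with
\begin{equation}\label{indexbounds}
\operatorname{index}(u_\ep)\le2\le\operatorname{index}(u_\ep)+\operatorname{nullity}(u_\ep);
\end{equation}
see \cite[Chapter 10]{gh}. Theorem \ref{main} therefore applies to any sequence $u_k=u_{\ep_k}$.

Suppose that $V=0$. By Proposition \ref{structure}, $|u_k|\to1$ uniformly. Lemma \ref{known}(1) then gives $\ep_k\|\nabla u_k\|_\infty\to0$. For large $k$ every variation can be written as $(a+ib)u_k$, and \eqref{polar} yields
\[
Q\big((a+ib)u_k\big)\ge\frac12\int_M\big(|\nabla a|^2+|\nabla b|^2\big)+\ep_k^{-2}\int_Ma^2.
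\]
So $u_k$ has index $0$ and nullity $1$, which contradicts \eqref{indexbounds}. Hence $V\neq0$. The remaining assertions of Theorem \ref{existence} are conclusions (1)--(3) of Theorem \ref{main}. \qed

\end{document}
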